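\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Borda}{\textup{\textsc{Borda}}}
\newcommand{\dist}{\mathrm{dist}^{\theta}_{\mathrm{PL}}}

\title{A Short Proof for the Metric Distortion of Borda\\ Under Probabilistic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric distortion compares the candidate elected by a voting rule with the candidate whose total distance to the voters is smallest. Goyal and Sarmasarkar studied this quantity when rankings are drawn from the Plackett-Luce (PL) model, with a candidate at distance $d$ having strength $d^{-\theta}$. Their main theorem says that, in large elections with $m$ candidates, \Borda{} has distortion $\Theta(m^{1-2/\theta})$ for $\theta>2$ and $\Theta(1)$ for $1<\theta\le 2$.

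We give a short, self-contained proof of the whole theorem, with explicit constants and an upper bound for finite electorates. The original argument passes to an auxiliary candidate and analyzes two non-convex programs by asymptotic Lagrangian duality. We compare the winner with the optimal candidate itself, and write the difference of two pairwise probabilities as a product of three factors that can be bounded separately. No optimization problem is solved and no derivative is taken.
\end{abstract}

\tableofcontents

\section{Introduction}

A ranked ballot records which alternatives a voter prefers, but not by how much. \emph{Distortion} \cite{PR06} measures the welfare that a voting rule loses as a result. In its metric version \cite{ABEPS18}, a voter's cost for a candidate is the distance between them, and a rule is judged by the worst ratio between the total cost of its winner and the least total cost of any candidate.

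By this standard \Borda{} does badly. If voters rank the $m$ candidates exactly by distance, its distortion is $2m-1$ \cite{ABEPS18}. Goyal and Sarmasarkar \cite{GS24} found that noise in the rankings changes the order of growth, and that enough noise removes the dependence on $m$ altogether. This is the most involved result of their paper. Its proof takes up a section and two appendices, and also draws on their analysis of \textsc{Plurality}. We address the following question.

\medskip
\emph{Can the distortion of \Borda{} be read directly from the formula for the pairwise probabilities?}

\subsection{Key Contributions}

We show that it can, by giving an elementary proof of the following result of \cite{GS24}.

\begin{informaltheorem}[Theorem~\ref{thm:main}]
For each fixed PL parameter $\theta>1$, \Borda{} has metric distortion $\Theta(m^{\max(1-2/\theta,\,0)})$ in large elections.
\end{informaltheorem}

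The only outside facts we use are the pairwise marginals of the PL model and the inequalities of Bernoulli, H\"older, Markov and Chebyshev. One argument gives the upper bound for all $\theta>1$ and all $m\ge2$. Table~\ref{tab:compare} shows what becomes of each part of the earlier proof. We do not revisit the results of \cite{GS24} on other voting rules.

\begin{table}[ht]
\centering
\caption{The two proofs of the upper bound.}
\label{tab:compare}
\small
\begin{tabular}{p{0.2\textwidth}p{0.42\textwidth}p{0.28\textwidth}}
\toprule
Step & Proof in \cite{GS24} & This paper\\
\midrule
Finding a rival for a costly candidate & Winner of a truncated election between a ball of voters and a ball of candidates & The optimal candidate (Observation~\ref{obs:quarter})\\
\addlinespace
Bounding the expected score gap & Four classes of opponents; two non-convex programs, handled by a surrogate objective, asymptotic multipliers and stationary-point checks & One product identity, for all opponents (Lemma~\ref{lem:gap})\\
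\addlinespace
Passing to expected cost & Two cases, using Chernoff and Hoeffding bounds and the KKT solution of a two-candidate program & One use of Chebyshev's inequality (Lemma~\ref{lem:prob})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main Techniques}

Let $B$ be an optimal candidate and $W$ a much costlier one. Scale so that $d(B,W)=1$. The average distance $\varepsilon$ from a voter to $B$ is then small. The expected score gap between $B$ and $W$ is a sum of terms $\Prob[B\succ_i j]-\Prob[W\succ_i j]$, one for each voter $i$ and opponent $j$. Put $z=\max(1,d(B,j))$. Each term factors into three simple pieces. The factorization shows that a constant fraction of the voters contribute $\Omega(z^{-\theta})$ each, and that no voter $i$ takes away more than $O(d(i,B)\,z^{-\min(\theta,2)})$. The second bound is linear in $d(i,B)$, so we can just average it, without finding the worst placement of the voters. Summing over opponents with H\"older's inequality produces the exponent $1-2/\theta$.

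An opponent very close to $B$ could, it seems, beat both $B$ and $W$ on nearly every ballot, leaving $B$ no gain to offset its losses. The auxiliary candidate in \cite{GS24} serves to handle such opponents. We note that the optimality of $B$ already excludes this behavior.\footnote{Keeping $B$ also avoids a loss. In the arXiv version of \cite{GS24} that we consulted, the change of candidate turns a cost ratio $f(m)$ into a parameter of order $\sqrt{f(m)}$. The latter is then taken to be $\omega(m^{1-2/\theta})$ on the grounds that $f(m)$ is. For $\theta>2$ this step needs further justification. It has no counterpart in our proof.}

Finally, the cost ratio of $W$ is about $1/\varepsilon$, which is unbounded. We therefore need its winning probability to be $\varepsilon\cdot o(1)$, uniformly over instances. We get the factor $\varepsilon$ from a single voter who ranks $W$ above $B$, and the factor $o(1)$ from the remaining voters.

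\subsection{Related Work}

\textbf{Metric Distortion~~}
Anshelevich et al.\ \cite{ABEPS18} introduced the metric model and proved a lower bound of $3$ for deterministic rules, which Gkatzelis, Halpern and Shah \cite{GHS20} matched. Abramowitz, Anshelevich and Zhu \cite{AAZ19} relate social costs to the number of voters who prefer one candidate to another by a given factor. Our Observation~\ref{obs:quarter} is an instance of their argument (compare Lemmas~7 and~10 of their arXiv version).

\textbf{Distortion Under Probabilistic Voting~~}
The closest work is \cite{GS24}, which contains the only earlier proof of the theorem that we know of. From it we keep the normalization $d(B,W)=1$, the opponent-by-opponent accounting, and the remark that a Borda winner must be above any given rival on at least $n/m$ of the $n$ ballots. An estimate of the same shape as our \eqref{eq:opponent} is derived there, by duality, for sufficiently distant opponents. Our lower bound is their planar example moved onto a line. The new material is thus the proof of the upper bound.

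G\"olz, Haghtalab and Yang \cite{GHY25} and Alipour and Goyal \cite{AG26} bound the distortion of \Borda{} when voters have utilities in $[0,1]$ and strengths are exponential in utility. The proof in \cite{GHY25} also compares the winner directly with the optimum, by linearizing win rates. These bounds rely on bounded utilities and do not cover the metric setting.

\textbf{Standard Tools~~}
Identity~\eqref{eq:product} is the familiar subtraction formula $\sigma(u)-\sigma(v)=\sigma(u)\sigma(-v)(1-e^{v-u})$ for the logistic function $\sigma$, written in terms of distances. Removing one summand to gain independence, as in Lemma~\ref{lem:prob}, is the usual leave-one-out device.

\subsection{Preliminaries and Notation}

An election has a set $\N$ of $n$ voters, a set $\A$ of $m\ge2$ candidates, and a metric $d$ on $\N\cup\A$, under which distinct points may be at distance zero. The social cost of a candidate $j$ is $\SC(j)=\sum_{i\in\N}d(i,j)$, and a candidate of least social cost is \emph{optimal}. We write $j\succ_i j'$ if voter $i$ ranks $j$ above $j'$, and $\I(\cdot)$ for the indicator of an event.

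\begin{definition}[\Borda]
Each voter gives each candidate one point for every candidate ranked below it. A candidate with the most points is elected. Any tie-breaking rule may be used.
\end{definition}

\section{Model}

Fix $\theta>1$. The two definitions below follow \cite{GS24}.

\begin{definition}[PL model \cite{Luce59,Plackett75}]
Voters draw their rankings independently. Voter $i$ fills her ranking from the top, each time choosing an unranked candidate $j$ with probability proportional to $d(i,j)^{-\theta}$. Candidates at distance zero from her come first, in uniformly random order.
\end{definition}

\begin{definition}[Metric distortion under the PL model]
Let $\dist(\Borda,n,m)$ be the supremum of $\E[\SC(\text{winner})]/\min_{j}\SC(j)$ over all elections with $n$ voters and $m$ candidates, where $0/0$ is read as $1$. The distortion in large elections is $D_m^\theta=\limsup_{n\to\infty}\dist(\Borda,n,m)$.
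\end{definition}

The pairwise marginals of the PL model have the Bradley-Terry form \cite{BT52,Luce59}:
\[
\Prob[j\succ_i j']=p\bigl(d(i,j),d(i,j')\bigr),\qquad\text{where } p(x,y)=\frac{y^\theta}{x^\theta+y^\theta}\ \text{ and }\ p(0,0)=\frac12 .
\]
We need three properties of $p$. For $x,y,t\ge0$,
\begin{align}
p(x,y)&\ge \tfrac12\, r^{-\theta} &&\text{if } x\le ry \text{ and } r\ge1, \label{eq:low}\\
p(x,y)&\le \bigl(y/\max(x,y)\bigr)^{s} &&\text{if } \max(x,y)>0 \text{ and } 1\le s\le\theta, \label{eq:up}\\
p(x,t)-p(y,t)&=p(x,t)\,p(t,y)\,\bigl(1-(x/y)^\theta\bigr) &&\text{if } x<y. \label{eq:product}
\end{align}
The first holds because $p(x,y)\ge1/(1+r^\theta)$, and the second because $x^\theta+y^\theta\ge\max(x,y)^\theta$. Both sides of the third equal $\frac{t^\theta(y^\theta-x^\theta)}{(x^\theta+t^\theta)(y^\theta+t^\theta)}$, except when $x=t=0$, in which case both equal $\frac12$.

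\section{Metric Distortion of \textsc{Borda} Under the PL Model}

Set
\[
q=\min(\theta,2),\qquad h=m^{1-q/\theta}=m^{\max(1-2/\theta,\,0)},\qquad c=\frac{4^{-\theta}}{128},\qquad K=\frac{4\theta}{c}.
\]

\begin{theorem}\label{thm:main}
For every fixed $\theta>1$, we have $D_m^\theta=\Theta(h)$ as $m\to\infty$. More precisely:
\begin{enumerate}
\item[(a)] If $\theta>2$ and $m$ is sufficiently large, then $D_m^\theta\ge\frac1{12}(m-2)^{1-2/\theta}$.
\item[(b)] For all $\theta>1$, $m\ge2$ and $n\ge4m/c$,
\[
\dist(\Borda,n,m)\le 1+Kh+\frac{8m^4}{c^2n}.
\]
\end{enumerate}
\end{theorem}

For $\theta\le2$ we have $h=1$, and the matching lower bound $D_m^\theta\ge1$ is trivial. So it suffices to prove (a) and (b).

Both parts track the score gap between two distinct candidates $B$ and $W$. Write $b_i=d(i,B)$ and $w_i=d(i,W)$. Let $X_i$ be the number of points voter $i$ gives to $B$ minus the number she gives to $W$, and let $X=\sum_iX_i$. The $X_i$ are independent nonzero integers with $|X_i|\le m-1$. In particular, the sum of any subset of them has variance at most $nm^2$. Since $p(x,x)=\frac12$, voter $i$ gives a candidate $A$ an expected $\sum_{j\in\A}p(d(i,A),d(i,j))-\frac12$ points. Hence
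\begin{equation}\label{eq:mean}
\E[X]=\sum_{j\in\A}\sum_{i\in\N}\Delta_{ij},\qquad\text{where }\Delta_{ij}=p\bigl(b_i,d(i,j)\bigr)-p\bigl(w_i,d(i,j)\bigr).
\end{equation}
The sum includes $j=B$ and $j=W$.

\subsection{Lower bound on the distortion}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k=m-2$, $L=k^{1/\theta}$ and $\delta=12L/k$, with $m$ large enough that $L\ge2$ and $\delta<1$. On the real line, put $B$ at $0$, $W$ at $1$, and the other $k$ candidates at $2L$. Put $\lceil\delta n\rceil$ voters at $L$ and the rest at $0$.

Every voter has $\Delta_{iB}+\Delta_{iW}=p(b_i,w_i)-p(w_i,b_i)\le1$. For a candidate $j$ at $2L$,
\begin{align*}
\Delta_{ij}&=1-p(1,2L)=\frac1{1+(2L)^\theta}\le\frac1k &&\text{if voter $i$ is at $0$},\\
\Delta_{ij}&=\frac12-p(L-1,L)\le\frac12-\frac{L}{2L-1}\le-\frac1{4L} &&\text{if voter $i$ is at $L$}.
\end{align*}
By \eqref{eq:mean}, $\E[X]\le n+n-\delta nk/(4L)=-n$. Chebyshev's inequality gives $\Prob[B\text{ wins}]\le\Prob[X\ge0]\le m^2/n$. Every candidate other than $B$ is at distance at least $1$ from every voter, while $\SC(B)=\lceil\delta n\rceil L$. So the distortion is at least
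\[
\Bigl(1-\frac{m^2}{n}\Bigr)\frac{n}{\lceil\delta n\rceil L},
\]
which tends to $1/(\delta L)=k^{1-2/\theta}/12$ as $n\to\infty$.
\end{proof}

\subsection{Upper bound on the distortion}

Fix an election and an optimal candidate $B$. We first note that no candidate can be much closer than $B$ to almost all voters.

\begin{observation}\label{obs:quarter}
For every candidate $j$, at least $n/4$ voters $i$ satisfy $b_i\le2\,d(i,j)$.
\end{observation}

\begin{proof}
Let $a$ be the number of such voters, and let $\rho=d(B,j)$. If $\rho=0$ then $a=n$, so assume $\rho>0$. Every voter has $b_i-d(i,j)\ge-\rho$. A voter with $b_i>2d(i,j)$ has $b_i-d(i,j)\ge(b_i+d(i,j))/3\ge\rho/3$. Thus $0\ge\SC(B)-\SC(j)\ge(n-a)\rho/3-a\rho$, which gives $a\ge n/4$.
\end{proof}

Call a candidate $W$ \emph{remote} if $n\,d(B,W)>Kh\,\SC(B)$. In the next two proofs we fix a remote $W$ and rescale the metric so that $d(B,W)=1$. This changes neither the distribution of the votes nor the statements being proved. With $\varepsilon=\frac1n\sum_ib_i$, we then have
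\begin{equation}\label{eq:normal}
|b_i-w_i|\le1\le b_i+w_i\quad\text{for all } i,\qquad\text{and}\qquad \varepsilon<\frac1{Kh}\le\frac1{24}.
\end{equation}

\begin{lemma}\label{lem:gap}
If $W$ is remote, then $\E[X]\ge cn$.
\end{lemma}

\begin{proof}
Fix a candidate $j$, and write $t_i=d(i,j)$ and $z_j=\max(1,d(B,j))$. Voters with $b_i\le w_i$ have $\Delta_{ij}\ge0$. We show that many of them gain a definite amount for $B$, and that the other voters lose little.

\smallskip
\noindent\textbf{Gains.} By Markov's inequality, at most $3\varepsilon n\le n/8$ voters have $b_i>1/3$. By Observation~\ref{obs:quarter}, at least $n/8$ voters therefore satisfy both $b_i\le2t_i$ and $b_i\le1/3$. Such a voter has $w_i\ge2/3\ge2b_i$ and $t_i\le z_j+1/3\le2z_jw_i$. By \eqref{eq:product} and \eqref{eq:low},
\[
\Delta_{ij}=p(b_i,t_i)\,p(t_i,w_i)\,\bigl(1-(b_i/w_i)^\theta\bigr)\ \ge\ \frac{2^{-\theta}}2\cdot\frac{(2z_j)^{-\theta}}2\cdot\frac12\ =\ 16c\,z_j^{-\theta}.
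\]

\noindent\textbf{Losses.} Suppose that $b_i>w_i$. Then $2b_i>1$. Since also $b_i+t_i\ge d(B,j)$, we have $\max(b_i,t_i)\ge z_j/2$. Bernoulli's inequality gives $1-(w_i/b_i)^\theta\le\theta(1-w_i/b_i)\le\theta/b_i$. By \eqref{eq:product}, and \eqref{eq:up} with $s=q$,
\[
-\Delta_{ij}=p(w_i,t_i)\,p(t_i,b_i)\,\bigl(1-(w_i/b_i)^\theta\bigr)\ \le\ 1\cdot\Bigl(\frac{2b_i}{z_j}\Bigr)^{q}\cdot\frac{\theta}{b_i}\ \le\ 4\theta\,b_i\,z_j^{-q},
\]
where the last step uses $(2b_i)^q\le(2b_i)^2$.

\smallskip
\noindent\textbf{Summation.} Averaging over the voters gives, for every candidate $j$,
\begin{equation}\label{eq:opponent}
\frac1n\sum_{i\in\N}\Delta_{ij}\ \ge\ 2c\,z_j^{-\theta}-4\theta\varepsilon\,z_j^{-q}.
\end{equation}
Let $S=\sum_jz_j^{-\theta}$. We have $S\ge1$ because $z_B=1$, so H\"older's inequality gives $\sum_jz_j^{-q}\le m^{1-q/\theta}S^{q/\theta}\le hS$. By \eqref{eq:normal}, $4\theta\varepsilon h\le4\theta/K=c$. Summing \eqref{eq:opponent} over $j$ now yields $\E[X]/n\ge(2c-4\theta\varepsilon h)S\ge c$.
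\end{proof}

\begin{lemma}\label{lem:prob}
If $W$ is remote and $n\ge4m/c$, then
\[
\Prob[W\text{ wins}]\cdot n\,d(B,W)\le\frac{8m^3}{c^2n}\,\SC(B).
\]
\end{lemma}

\begin{proof}
Suppose that $W$ wins. Then $X\le0$, so $X-X_i\le m$ for every $i$. Also, since $X_i\ge1-m\,\I(X_i<0)$, at least $n/m$ voters have $X_i<0$. Hence, for every outcome of the vote,
\begin{equation}\label{eq:loo}
\I(W\text{ wins})\le\frac mn\sum_{i\in\N}\I(X_i<0)\;\I(X-X_i\le m).
\end{equation}
The two indicators in each summand are independent. For the first, \eqref{eq:up} with $s=1$ and $\max(w_i,b_i)\ge1/2$ give $\Prob[X_i<0]=p(w_i,b_i)\le2b_i$. For the second, Lemma~\ref{lem:gap} gives $\E[X-X_i]-m\ge cn-2m\ge cn/2$, so Chebyshev's inequality gives $\Prob[X-X_i\le m]\le4m^2/(c^2n)$. Taking expectations in \eqref{eq:loo},
\[
\Prob[W\text{ wins}]\le\frac mn\cdot2\,\SC(B)\cdot\frac{4m^2}{c^2n}.
\]
As $d(B,W)=1$, this is the claimed bound.
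\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Every candidate $W$ satisfies $\SC(W)\le\SC(B)+n\,d(B,W)$ by the triangle inequality. Therefore
\[
\E[\SC(\text{winner})]\le\SC(B)+\sum_{W\in\A}\Prob[W\text{ wins}]\cdot n\,d(B,W).
\]
By definition, the candidates that are not remote contribute at most $Kh\,\SC(B)$ to the sum in total. By Lemma~\ref{lem:prob}, the remote ones contribute at most $m\cdot\frac{8m^3}{c^2n}\SC(B)$. This proves (b), and letting $n\to\infty$ gives $D_m^\theta\le1+Kh$.
\end{proof}

\section{Discussion and Future Work}

Inequality~\eqref{eq:opponent} explains the threshold at $\theta=2$. An opponent at distance $z$ helps $B$ by about $z^{-\theta}$ per voter, because voters near $B$ occasionally rank it above $W$. It can help $W$ through voters at distance of order $z$. These make up only an $O(\varepsilon/z)$ fraction of the electorate, and each shifts the gap by $O(1/z)$, for a total of $O(\varepsilon z^{-2})$. When $\theta\le2$ and $\varepsilon$ is a small constant, the first effect dominates at every distance. When $\theta>2$, the second dominates far away. There, $m$ opponents at distance $m^{1/\theta}$ overturn the head-to-head lead of $B$ once $\varepsilon$ reaches order $m^{2/\theta-1}$, as in the lower-bound example.

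The proof uses only the independence of the voters and the pairwise marginals $p$. Theorem~\ref{thm:main} therefore also holds in the model of \cite{GS24} where an adversary chooses each voter's distribution over rankings subject to these marginals.

\paragraph{Future Work} We chose the constants for ease of checking, and $K$ grows exponentially with $\theta$. It would be interesting to determine the distortion when $\theta$ grows with $m$, which would connect Theorem~\ref{thm:main} to the deterministic value $2m-1$. We also do not know the smallest number of voters for which the bound $O(h)$ holds.

\begin{thebibliography}{ABEPS18}

\bibitem[AAZ19]{AAZ19}
B.~Abramowitz, E.~Anshelevich, and W.~Zhu.
Awareness of voter passion greatly improves the distortion of metric social choice.
arXiv:1906.10562, 2019.

\bibitem[ABEPS18]{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
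Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem[AG26]{AG26}
H.~Alipour and M.~Goyal.
Utilitarian distortion under probabilistic voting.
arXiv:2602.11152, 2026.

\bibitem[BT52]{BT52}
R.~A. Bradley and M.~E. Terry.
Rank analysis of incomplete block designs: I. The method of paired comparisons.
\emph{Biometrika}, 39:324--345, 1952.

\bibitem[GHS20]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, pages 1427--1438, 2020.

\bibitem[GHY25]{GHY25}
P.~G\"olz, N.~Haghtalab, and K.~Yang.
Distortion of AI alignment: Does preference optimization optimize for preferences?
arXiv:2505.23749, 2025.

\bibitem[GS24]{GS24}
M.~Goyal and S.~Sarmasarkar.
Metric distortion under probabilistic voting.
arXiv:2405.14223, 2024.

\bibitem[Luc59]{Luce59}
R.~D. Luce.
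\emph{Individual Choice Behavior: A Theoretical Analysis}.
Wiley, 1959.

\bibitem[Pla75]{Plackett75}
R.~L. Plackett.
The analysis of permutations.
\emph{Applied Statistics}, 24(2):193--202, 1975.

\bibitem[PR06]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents X}, pages 317--331, 2006.

\end{thebibliography}

\end{document}
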